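\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\beh}[1]{\llbracket #1\rrbracket}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\shift}{\mathrm{shift}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\enc}{enc}

\begin{document}
\title{Finite-Valued Weighted Operator Precedence Languages and Tree Transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Finite-Valued Weighted Operator Precedence Languages}
\institute{}
\maketitle

\begin{abstract}
Weighted operator precedence automata over the semiring of finite languages translate structured words into sets of words. They generalize visibly pushdown transducers, and their equivalence problem is undecidable. For finite-state transducers, the classical remedy is to bound the number of outputs per input. We prove that the three main theorems on such finite-valued transducers hold for operator precedence automata. Finite-valuedness is decidable in polynomial time, every $k$-valued automaton is effectively a sum of $k$ unambiguous ones, and equivalence of finite-valued automata is decidable. Apart from the time bound, we obtain the same theorems for all nondeterministic MSO transductions from trees to words or trees.
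\end{abstract}

\section{Introduction}

Finite automata owe their place in verification to two facts: they can be described in logic, and they can be compared by algorithms. Floyd's operator precedence languages \cite{Flo63} keep both advantages \cite{LMPP15} while going beyond the visibly pushdown languages \cite{AM09}. Droste, D\"uck, Mandrioli and Pradella \cite{DDMP} introduced weighted operator precedence automata (wOPA) and studied their logical description. Whether two wOPA can be compared depends on the semiring. Over the rationals, this is a question on weighted tree automata and is settled by linear algebra. The noncommutative examples of \cite{DDMP}, such as a system that writes logs at varying levels of detail, use the semiring of finite languages. Such a wOPA is a nondeterministic transducer, and equivalence is undecidable even without a stack \cite{Gri68}.

A transducer is \emph{$k$-valued} if no input has more than $k$ outputs, and \emph{finite-valued} if it is $k$-valued for some $k$. For finite-state transducers on words, three theorems make this class tractable:
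\begin{itemize}\renewcommand{\labelitemi}{$\bullet$}
\item finite-valuedness is decidable in polynomial time \cite{Web90};
\item a $k$-valued transducer is a union of $k$ unambiguous ones \cite{Web96};
\item equivalence of finite-valued transducers is decidable \cite{CK86}.
\end{itemize}
Seidl developed a corresponding theory for bottom-up tree-to-tree transducers \cite{Sei94}. For MSO transductions of words, in the form of streaming string transducers, the problems go back to Alur and Deshmukh \cite{AD11}. Muscholl and Puppis settled equivalence \cite{MP19}, and Filiot et al.\ settled the other two \cite{FJLMPW}.

Much less is known when the input is structured and the output is a word. For visibly pushdown transducers one can decide $k$-valuedness for a given $k$, and equivalence for $k=1$ \cite{FRRST}. Equivalence is also decidable for deterministic top-down tree-to-string transducers \cite{SMK18}. To our knowledge, the analogues of all three theorems were open already for visibly pushdown transducers. The growth of the number of \emph{runs} on trees is well understood \cite{GLN25}. The difficulty is that different runs may write the same output at very different moments.

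We prove the following.
\begin{itemize}\renewcommand{\labelitemi}{$\bullet$}
\item Every $k$-valued wOPA is effectively a sum of $k$ unambiguous wOPA. Inclusion of an arbitrary wOPA in a finite-valued one is decidable, and so is their equivalence (Theorem~\ref{thm:dec}). Weights on pop transitions are allowed.
\item Finite-valuedness of wOPA is decidable in polynomial time (Theorem~\ref{thm:ptime}).
\item For nondeterministic MSO transductions from trees to words or trees, finite-valuedness is decidable, and the decomposition and equivalence results hold as well (Theorem~\ref{thm:mso}).
\end{itemize}

The proofs use several known ideas. Outputs are encoded as numbers, as in \cite{SMK18}. Irreducible components serve as the states of an automaton, as in the work of Bell and Smertnig \cite{BS21}. Our switches are relatives of the patterns in \cite{Web90,FJLMPW}, and the polynomial test set follows the method of Plandowski \cite{Pla94}. Section~\ref{sec:mso} builds on the computation of Zariski closures in \cite{HOPW}.

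\section{Preliminaries}

An example shows why valuedness cannot be read off the runs. Let $c\lessdot c$ and $c\doteq r$. On the input $c^nr$, an operator precedence automaton makes $n$ pushes, one shift and $n$ pops. Suppose that for each $c$ it chooses whether to write $a$ at the push or at the matching pop. If the shift writes nothing, then all $2^n$ runs output $a^n$, although one run may be $n$ letters ahead of another. If the shift writes $b$, there are $n+1$ outputs $a^iba^{n-i}$.

An \emph{OP alphabet} $(\Sigma,M)$ assigns to each pair of letters at most one of the relations $\lessdot,\doteq,\gtrdot$. The end marker satisfies $\#\lessdot a$ and $a\gtrdot\#$ for $a\in\Sigma$. We write $\Fin_\Gamma$ for the semiring of finite subsets of $\Gamma^*$.

\begin{definition}[\cite{DDMP}]
A \emph{wOPA} over $(\Sigma,M)$ and $\Fin_\Gamma$ has a finite state set $Q$, sets $I,F\subseteq Q$, transition relations $\delta_\push,\delta_\shift\subseteq Q\times\Sigma\times Q$ and $\delta_\pop\subseteq Q^3$, and a weight in $\Fin_\Gamma$ for each transition.
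\end{definition}

The stack holds pairs from $\Sigma\times Q$. Let $q$ be the current state, $a$ the top letter of the stack ($\#$ if it is empty), and $b$ the next input letter ($\#$ at the end). The automaton moves to a state $r$ in one of three ways.
\begin{itemize}
\item If $a\lessdot b$, it uses some $(q,b,r)\in\delta_\push$, reads $b$ and pushes $[b,q]$.
\item If $a\doteq b$, it uses some $(q,b,r)\in\delta_\shift$, reads $b$ and replaces the top letter by $b$.
\item If $a\gtrdot b$ and the top entry is $[a,p]$, it uses some $(q,p,r)\in\delta_\pop$ and removes that entry.
\end{itemize}
We let a \emph{run} include the choice of one word from the weight of each move. Its \emph{output} is the concatenation of these words. A run on $w\in\Sigma^+$ is \emph{accepting} if it reads $w$, leads from $I$ to $F$, and begins and ends with an empty stack. The behavior $\beh\cA(w)$ is the set of outputs of the accepting runs on $w$. We call $\cA$ \emph{$k$-valued} if $|\beh\cA(w)|\le k$ for all $w$. It is \emph{unambiguous} if all weights are singletons and no word has two accepting runs. We always assume $k\ge1$.

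For a ranked alphabet $\Omega$, let $T_\Omega$ be the set of trees. A \emph{context} is a tree with one hole, and juxtaposition denotes substitution into the hole. The \emph{side subtrees} of a context are those hanging off the path to the hole. A \emph{relabelling} is a map between ranked alphabets that preserves arities. It extends to trees and contexts.

A \emph{representation} of dimension $d$ consists of the space $V=\QQ^d$, a multilinear map $\mu(f):V^n\to V$ for each letter $f$ of arity $n$, and a linear form $\lambda$ on $V$. It gives a vector $\mu(t)$ for each tree and a matrix $\mu(c)$ for each context. The series $t\mapsto\lambda\mu(t)$ is called \emph{recognizable}. We use the following standard facts \cite{BR82,FV09,Sei90}. Recognizable series include the characteristic series of regular tree languages. They are effectively closed under linear combinations, pointwise products and composition with relabellings. It is decidable whether such a series is zero. Finally, one can compute a \emph{minimal} representation, in which the vectors $\mu(t)$ span $V$ and the forms $\lambda\mu(c)$ span its dual.

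Topological terms refer to the Zariski topology over $\mathbb C$; see \cite{Bor91}. A closed set has finitely many irreducible components. Products and polynomial images of irreducible sets are irreducible. An irreducible set covered by finitely many closed sets lies in one of them. A nonempty closed subsemigroup of $\GL_n(\mathbb C)$ is a group.

\section{Weighted OPA and Their Connection to Tree Series}

In this section we bring wOPA and MSO transductions into a common form, which separates the nondeterministic choice from the computation of the output.

\begin{definition}
A \emph{choice series} over $\Omega$ is a triple $\cV=(\Delta,\pi,S)$, where $\pi:\Delta\to\Omega$ is a surjective relabelling and $S:T_\Delta\to\QQ$ is recognizable. The preimages of a tree or context under $\pi$ are its \emph{annotations}. We put
\[
\beh\cV(t)=\{S(r)\mid \pi(r)=t\}\setminus\{0\},
\]
and define $k$-valued and finite-valued choice series accordingly.
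\end{definition}

Surjectivity is harmless, since one can add letters on which $S$ vanishes.

The kinds of moves made on an input $w$ depend only on $M$. For an accepting run they form a well-nested word, with pushes as opening and pops as closing brackets. Such words are generated unambiguously by
\[
z::=\varepsilon\ \mid\ z\ \shift_a\ \mid\ z\ \push_a\ z\ \pop\qquad(a\in\Sigma).
\]
They are thus trees over an alphabet $\Omega_\Sigma$ with a constant $\varepsilon$, unary letters $s_a$ and binary letters $b_a$. Let $\tau(w)$ be the tree of $w$. It determines $w$.

A \emph{typed alphabet} is a ranked alphabet together with a finite set of \emph{types}, some of which are \emph{accepting}. Each letter of arity $n$ has $n$ argument types, a result type, and an output pattern $u_0x_1u_1\cdots x_nu_n$ with $u_i\in\Gamma^*$. A tree is \emph{well-typed} if the types match along every edge, and \emph{accepting} if moreover its root has an accepting type. Its output is obtained by substituting the outputs of the children for the $x_i$.

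\begin{lemma}\label{lem:tree}
From a wOPA $\cA$ one can compute in polynomial time a typed alphabet $\Delta$ and a relabelling $\pi:\Delta\to\Omega_\Sigma$ with the following properties.
\begin{enumerate}
\item Accepting trees correspond bijectively to accepting runs of $\cA$. The correspondence preserves outputs and sends runs on $w$ to annotations of $\tau(w)$.
\item For every regular set $U$ of accepting trees on which $\pi$ is injective, one can construct an unambiguous wOPA that maps $w$ to the set of outputs of the trees in $U\cap\pi^{-1}(\tau(w))$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let each state also record the top letter of the stack and a guess of the next input letter. The guess is verified when that letter is read, and a pop recovers the new top letter from the stored state. We keep only the transitions that $M$ permits for the two recorded letters. Initial states record $(\#,b)$ with $b\in\Sigma$, and final states record $(\#,\#)$. This preserves the accepting runs. Now every well-nested sequence of matching transitions from $I$ to $F$ is an accepting run.

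Take $Q\times Q$ as the set of types and $I\times F$ as the accepting ones. There are three kinds of letters.
\begin{itemize}
\item Over $\varepsilon$, for each $p$, a constant of type $(p,p)$ with empty output.
\item Over $s_a$, for each $p$, each $(q,a,r)\in\delta_\shift$ and each $u$ in its weight, a letter from $(p,q)$ to $(p,r)$ with pattern $x_1u$.
\item Over $b_a$, for each $p$, each $(q,a,q')\in\delta_\push$ and $(r',q,r)\in\delta_\pop$, and all words $u,v$ in their respective weights, a letter from $(p,q),(q',r')$ to $(p,r)$ with pattern $x_1ux_2v$.
\end{itemize}
The first claim follows by induction on well-nested words.

For the second, take a deterministic bottom-up automaton $\mathcal D$ for $U$. The \emph{current segment} of a partial run is its longest well-nested suffix. The new wOPA simulates $\cA$. It records the type of the current segment, the state of $\mathcal D$ on its tree, the push transition and word preceding the segment (if any), and the word written last. A push stores these data on the stack and starts an empty segment. At a shift or pop, the letter of $\Delta$ and the states of $\mathcal D$ on its children are available, so the data can be updated. We accept when $\mathcal D$ does. Each transition writes a single word, and the accepting runs correspond bijectively to the trees of $U$. \qed
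\end{proof}

The same construction works for visibly pushdown transducers on well-nested words. Since we use wOPA only through Lemma~\ref{lem:tree}, Theorems~\ref{thm:dec} and~\ref{thm:ptime} hold for those transducers too.

Identify $\Gamma$ with $\{1,\dots,g\}$ and let $\enc(u)$ be the integer with digits $1u$ in base $g+1$. This encoding is injective and never zero.

\begin{proposition}\label{prop:enc}
In the setting of Lemma~\ref{lem:tree}, let $S$ map each accepting tree to the code of its output and every other tree to $0$. Then $S$ is effectively recognizable.
\end{proposition}

\begin{proof}
For the morphism $\kappa(a)=\left(\begin{smallmatrix}g+1&0\\a&1\end{smallmatrix}\right)$ we have $\enc(u)=(1,1)\,\kappa(u)\,(1,0)^{\mathsf T}$. Let $V$ be a direct sum of copies of $\QQ^{2\times2}$, one for each type. A letter reads the components given by its argument types, multiplies them as its pattern prescribes, and writes the result into the component of its result type. This map is multilinear, and ill-typed trees receive the zero vector. The form $\lambda$ reads the code from the accepting components. \qed
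\end{proof}

A \emph{nondeterministic MSO transduction} \cite{CE12} defines its output inside a fixed number of copies of the input tree, by MSO formulas with set parameters $X_1,\dots,X_n$. Each choice of parameters that satisfies a domain formula gives one output. We consider outputs that are words or ranked trees. A ranked tree is identified with the word of its labels in preorder.

\begin{proposition}\label{prop:mso}
Given such a transduction on $T_\Omega$, let $\Delta=\Omega\times\{0,1\}^n$. Let $S$ map a tree with chosen parameters to the code of its output, and to $0$ if the domain formula fails. Then $S$ is effectively recognizable.
\end{proposition}

\begin{proof}
The output positions, their labels and their order are MSO-definable in the annotated input. The code equals
\[
\prod_y(g+1)+\sum_x \mathrm{label}(x)\prod_{y>x}(g+1),
\]
where $x,y$ range over the output positions. This is a weighted MSO sentence whose product quantifiers are first-order and are applied to MSO-definable step functions. Such sentences define recognizable series by the theorem of Droste and Vogler \cite{DV06}. \qed
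\end{proof}

For a fixed representation of $S$, let $\Phi(t)=\{\mu(r)\mid\pi(r)=t\}$, and define $\Phi(c)$ likewise for contexts.

\begin{lemma}\label{lem:fibre}
If $\cV$ is $k$-valued and the representation is minimal of dimension $d$, then $|\Phi(t)|\le(k+1)^d$ and $|\Phi(c)|\le(k+1)^{d^2}$ for all $t$ and $c$.
\end{lemma}

\begin{proof}
Choose bases $\mu(r_1),\dots,\mu(r_d)$ of $V$ and $\lambda\mu(\gamma_1),\dots,\lambda\mu(\gamma_d)$ of its dual. The vector $\mu(r)$ is determined by the numbers $S(\gamma_ir)$, and the matrix $\mu(\sigma)$ by the numbers $S(\gamma_i\sigma r_j)$. Once $\pi(r)$ or $\pi(\sigma)$ is fixed, each of these numbers has at most $k+1$ possible values. \qed
\end{proof}

\section{A Decomposition Theorem}

On every subtree we would like to keep a bounded list of annotations and discard those whose vector is already on the list. A finite automaton cannot test such equalities. We show that it only needs those equalities that hold on a whole irreducible component.

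A \emph{regular section} is a regular set $U\subseteq T_\Delta$ that contains exactly one annotation $U(t)$ of each $t\in T_\Omega$.

\begin{proposition}\label{prop:sections}
If $\cV$ is $k$-valued, then there are regular sections $U_1,\dots,U_k$ such that
\begin{equation}\label{eq:cover}
\beh\cV(t)=\{S(U_1(t)),\dots,S(U_k(t))\}\setminus\{0\}\qquad\text{for all }t.
\end{equation}
\end{proposition}

\begin{proof}
Take a minimal representation and put $N=(k+1)^d$. Let $E\subseteq V^N$ be the set of tuples whose entries form exactly the set $\Phi(t)$ for some $t$. Repetitions are allowed, so every $t$ has such a tuple by Lemma~\ref{lem:fibre}. The irreducible components of the closure $\overline E$ will be the states of a deterministic bottom-up automaton on $T_\Omega$.

Let $f\in\Omega$ have arity $n$. A \emph{candidate} is a tuple $(\delta,j_1,\dots,j_n)$ with $\pi(\delta)=f$ and $1\le j_i\le N$. Its \emph{value} at $e=(e_1,\dots,e_n)\in\overline E^{\,n}$ is $\mu(\delta)(e_1[j_1],\dots,e_n[j_n])$. An \emph{instruction} $\iota$ is a list of $N$ candidates, and $\iota(e)$ is the list of their values. Let $C_\iota$ be the set of all $e\in\overline E^{\,n}$ such that
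\begin{enumerate}
\item[(a)] $\iota(e)\in\overline E$, and
\item[(b)] the value of every candidate at $e$ is an entry of $\iota(e)$.
\end{enumerate}
The set $C_\iota$ is closed.

If each $e_i$ lists $\Phi(t_i)$, then the values of the candidates form $\Phi(f(t_1,\dots,t_n))$. Hence $e\in C_\iota$ for some $\iota$. The finitely many closed sets $C_\iota$ therefore cover $E^n$, and so they cover its closure $\overline E^{\,n}$. Given components $Z_1,\dots,Z_n$, their product is irreducible and lies in a single $C_\iota$. Its image under $\iota$ is irreducible and lies in a single component $Z$. Fix such $\iota$ and $Z$, and add the transition $f(Z_1,\dots,Z_n)\to Z$ with instruction $\iota$. This includes the case $n=0$.

Let $Z(t)$ be the state reached on $t$. We define annotations $r_1(t),\dots,r_N(t)$ recursively. If $(\delta,j_1,\dots,j_n)$ is the $i$th candidate of the instruction used at the root of $t=f(t_1,\dots,t_n)$, put
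\[
r_i(t)=\delta(r_{j_1}(t_1),\dots,r_{j_n}(t_n)).
\]
By induction, the tuple $(\mu(r_i(t)))_{i\le N}$ lies in $Z(t)$, and by (b) it lists all of $\Phi(t)$.

For indices $i_1,\dots,i_k$, consider the set of $e\in\overline E$ such that every $\lambda(e[j])$ belongs to $\{0,\lambda(e[i_1]),\dots,\lambda(e[i_k])\}$. These sets are closed, and they cover $E$ because $\cV$ is $k$-valued. So each component $Z$ lies in one of them, given by indices $i_1(Z),\dots,i_k(Z)$. Put $U_\ell(t)=r_{i_\ell(Z(t))}(t)$. Then (\ref{eq:cover}) holds.

Finally, $U_\ell$ is regular. It is accepted by the automaton with states $(Z,i)$, final states $(Z,i_\ell(Z))$, and transitions $\delta((Z_1,j_1),\dots,(Z_n,j_n))\to(Z,i)$ read off the instructions. \qed
\end{proof}

\begin{proposition}\label{prop:incl}
Let $\cV$ and $\cV'=(\Delta',\pi',S')$ be choice series over $\Omega$, with $\cV$ finite-valued. Sections satisfying (\ref{eq:cover}) with the least possible $k$ can be computed. It is decidable whether $\beh{\cV'}(t)\subseteq\beh\cV(t)$ for all $t$, and whether $\beh{\cV'}=\beh\cV$.
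\end{proposition}

\begin{proof}
Let $U_1,\dots,U_k$ be any regular sections. The tuples $(r',U_1(t),\dots,U_k(t))$ with $\pi'(r')=t$ form a regular tree language over a product alphabet. We have $\beh{\cV'}(t)\subseteq\{S(U_\ell(t))\mid\ell\le k\}$ for all $t$ if and only if the recognizable series
\[
(r',r_1,\dots,r_k)\longmapsto S'(r')\prod_{\ell=1}^k\bigl(S'(r')-S(r_\ell)\bigr)
\]
vanishes on this language. This is decidable.

Similarly, $\cV$ is $k$-valued if and only if $\prod_iS(r_i)\prod_{i<j}(S(r_i)-S(r_j))$ vanishes whenever $r_0,\dots,r_k$ annotate the same tree. So the least $k$ can be found. Being a section is a decidable property of regular sets. Enumerate the $k$-tuples of regular sections and apply the first test with $\cV'=\cV$. By Proposition~\ref{prop:sections} the search succeeds. With the sections found, the same test decides inclusion for an arbitrary $\cV'$. If the inclusion holds, then $\cV'$ is finite-valued, and the converse inclusion can be tested too. \qed
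\end{proof}

\begin{theorem}\label{thm:dec}
Let $\cA$ and $\mathcal B$ be wOPA over $(\Sigma,M)$ and $\Fin_\Gamma$.
\begin{enumerate}
\item If $\cA$ is $k$-valued, one can construct unambiguous wOPA $\cA_1,\dots,\cA_k$ with $\beh\cA(w)=\beh{\cA_1}(w)\cup\dots\cup\beh{\cA_k}(w)$ for all $w$.
\item If $\cA$ is finite-valued, it is decidable whether $\beh{\mathcal B}(w)\subseteq\beh\cA(w)$ for all $w$, and whether $\beh{\mathcal B}=\beh\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:incl} to the choice series given by Proposition~\ref{prop:enc}. For the first part, intersect each section with the set of accepting trees and use the second part of Lemma~\ref{lem:tree}. \qed
\end{proof}

\section{Characterization of Finite-Valued Weighted OPA}

We first show that an unbounded number of values can always be found in a particular arrangement. This holds for all choice series.

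\begin{lemma}[Staircase lemma]\label{lem:stair}
Suppose that $\cV$ is not finite-valued. For all $m,K\ge1$ there are nonempty contexts $c_1,\dots,c_m$ over $\Omega$, annotations $\alpha_j,\beta_j$ of $c_j$, and a tree $r_0\in T_\Delta$ such that, for every $j$, the map
\[
\sigma\longmapsto S(\beta_m\cdots\beta_{j+1}\,\sigma\,\alpha_{j-1}\cdots\alpha_1\,r_0)
\]
takes at least $K$ values on the annotations $\sigma$ of $c_j$.
\end{lemma}

\begin{proof}
Fix a representation of dimension $d$. Let $t=c_n\cdots c_1t_0$, and call the $c_j$ \emph{blocks}. A block is \emph{$R$-rich at} an annotation $\rho$ of $t$ if changing $\rho$ inside this block alone produces at least $R$ values of $S$. Enlarging a block preserves richness.

\emph{Step 1: for all $n$ and $R\ge2$ there is a tree with $n$ blocks, each $R$-rich at some annotation.}
Let $P$ be a set of nodes of a tree $t$. Call two annotations of $P$ equivalent if they give the same value of $S$ for every annotation of the other nodes. Let $N(P)$ be the number of classes. For disjoint sets we have $N(P\cup P')\le N(P)N(P')$, and for a single node $N(P)\le|\Delta|$.

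Suppose that $P$ is a block. Each annotation of the other nodes gives a linear form on the matrices $\mu(\sigma)$, and at most $d^2$ of these forms span them all. Hence $N(P)\ge L:=R^{d^2}$ implies that the block is $R$-rich at some annotation.

Let $N(x)$ denote the value of $N$ on the subtree at the node $x$. Follow a path from the root to a leaf $x_0$, always choosing a child with the largest $N(x)$. If $x'$ is the parent of $x$ on this path, then $N(x')\le|\Delta|N(x)^a$, where $a$ is the largest arity. Let $x_j$ be the lowest node above $x_{j-1}$ with $N(x_j)\ge L\,N(x_{j-1})$. Then
\[
N(x_j)\le|\Delta|\,(L\,N(x_{j-1}))^a,
\]
so $N(x_j)$ has a bound that does not depend on $t$. At the root, $N$ is at least $|\beh\cV(t)|$. For a suitable $t$, the nodes $x_1,\dots,x_n$ therefore exist. The block between $x_{j-1}$ and $x_j$ has $N\ge L$ by submultiplicativity. Add the part above $x_n$ to the last block.

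\emph{Step 2: a common annotation below the blocks.}
We use the following operation. Let $J$ be a nonempty set of indices greater than $\ell$. For $j\in J$, let block $j$ be $R$-rich at $\rho_j$, where $R>1$. Let $v_j$ be the vector of the restriction of $\rho_j$ to $c_\ell\cdots c_1t_0$. Choose a basis of the span of these vectors from among them.

For each $j$, the value of $S$ is a function of the annotation of block $j$, and this function depends linearly on $v_j$. It is thus a linear combination of at most $d$ functions obtained by putting a basis vector in place of $v_j$. One of these takes at least $R^{1/d}$ values. Replace the lower part of $\rho_j$ by the annotation belonging to that basis vector. Then keep at least $|J|/d$ indices that chose the same one. The remaining $\rho_j$ agree on $c_\ell\cdots c_1t_0$, and their blocks are $R^{1/d}$-rich. Their common lower part was the lower part of one of the original $\rho_j$.

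Start with $J=\{1,\dots,n\}$ and $j_0=0$. In round $s$, apply the operation with $\ell=j_{s-1}$, put $j_s=\min J$, and remove $j_s$ from $J$. For any prescribed $n'$ and $R'$, large enough $n$ and $R$ allow $n'$ rounds with final richness at least $R'$. The common lower parts extend one another, so they are restrictions of a single annotation $\alpha$. Merge the blocks $j_{s-1}+1,\dots,j_s$ for each $s$, and add the unused top part to the last block. We obtain $n'$ blocks, each $R'$-rich at an annotation that agrees with $\alpha$ below it.

\emph{Step 3: a common annotation above the blocks.}
Repeat Step~2 from the top, using the linear forms $\lambda\mu(\gamma)$ of the upper parts $\gamma$ in place of vectors. For large $n'$ and $R'$ this yields indices $n'+1=i_0>i_1>\dots>i_m$ and an annotation $\beta$. Block $i_s$ is $K$-rich at an annotation that agrees with $\beta$ on all blocks from $i_{s-1}$ upwards. This annotation has been changed only above block $i_s$, so it still agrees with $\alpha$ below. Merge the blocks $i_s,\dots,i_{s-1}-1$ for each $s$, and let $r_0$ be the part of $\alpha$ below block $i_m$. \qed
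\end{proof}

Now fix a wOPA $\cA$ and its typed alphabet. Delete the types that occur in no accepting tree. From here on, $p$ and $q$ denote types. Let $O_p$ be the set of outputs of the well-typed trees of type $p$, and let $G_\Gamma$ be the free group on $\Gamma$. We write $\sigma:p\to q$ for a well-typed context with hole type $p$ and root type $q$. It writes a word $u$ to the left of the hole and a word $v$ to the right. It therefore induces a bijection $\langle\sigma\rangle:x\mapsto uxv$ of $G_\Gamma$.

\begin{definition}
A \emph{$(p,q)$-switch} is a triple $\alpha:p\to p$, $\sigma:p\to q$, $\beta:q\to q$ of annotations of one context. Its \emph{offset} is the map $\langle\beta\rangle^{-1}\langle\sigma\rangle:O_p\to G_\Gamma$.

A \emph{loop} of a switch is a pair of nodes $x,y$ such that $x$ is a proper ancestor of $y$, both carry the same triple of types, and both or neither lie on the path to the hole.
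\end{definition}

Deleting or repeating the part between $x$ and $y$ gives another $(p,q)$-switch. In our opening example, the offsets include the maps $o\mapsto a^noa^{-n}$. They all coincide on $a^*$, but they differ on a word containing $b$.

\begin{proposition}\label{prop:switch}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\cA$ is finite-valued.
\item[(ii)] For all $p,q$ and $o\in O_p$, the offsets of the $(p,q)$-switches take finitely many values at $o$.
\item[(iii)] Deleting a loop from a switch never changes its offset.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $r$ have type $p$ and output $o$. Suppose that the offsets of the switches $(\alpha_j,\sigma_j,\beta_j)$, $1\le j\le m$, take distinct values at $o$. Free groups are residually finite, so these values stay distinct in a finite quotient $H$ of $G_\Gamma$. Let $n=|H|$. The $m$ trees
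\[
\beta_m^n\cdots\beta_{j+1}^n\;\beta_j^{n-1}\sigma_j\;\alpha_{j-1}^n\cdots\alpha_1^n\;r\qquad(1\le j\le m)
\]
have type $q$ and annotate the same tree. Since $n$th powers act trivially on $H$, the output of the $j$th tree has the same image in $H$ as $\langle\beta_j\rangle^{-1}\langle\sigma_j\rangle(o)$. So the outputs are distinct. They remain distinct when we complete all $m$ trees by one accepting context. Thus some input has $m$ outputs.

(ii)$\Rightarrow$(iii). Fix $o\in O_p$, and let $\theta_n$ be the value at $o$ of the offset when the loop is taken $n\ge0$ times. Then $\theta_n=g_0h_1^ng_1\cdots h_s^ng_s$ for fixed $g_i,h_i\in G_\Gamma$. The Magnus map $a\mapsto1+a$ embeds $G_\Gamma$ into the noncommutative power series over $\mathbb Z$ \cite{MKS}. We have $h^n=\sum_i\binom ni(h-1)^i$, where $h-1$ has no constant term. Hence each coefficient of $\theta_n$ is a polynomial in $n$. By (ii) it takes finitely many values, so it is constant. Thus $\theta_0=\theta_1$.

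(iii)$\Rightarrow$(i). Switches without loops have bounded height. By (iii), the total number of offsets is therefore a finite number $B$. Suppose that $\cA$ is not finite-valued. Apply Lemma~\ref{lem:stair} with $K=B+2$ and with $m-1$ greater than the number of pairs of types. For each $j$, some $\sigma$ gives a nonzero value and hence an accepting tree. So for $1\le\ell<m$, the tree $\alpha_\ell\cdots\alpha_1r_0$ is well-typed of some type $p_\ell$, and the context $\beta_m\cdots\beta_{\ell+1}$ is well-typed with some hole type $q_\ell$.

Choose $\ell<\ell'$ with $(p_\ell,q_\ell)=(p_{\ell'},q_{\ell'})$. Every annotation $\sigma$ of $c_{\ell+1}$ that gives a nonzero value yields a switch
\[
(\alpha_{\ell'}\cdots\alpha_{\ell+1},\quad\beta_{\ell'}\cdots\beta_{\ell+2}\,\sigma,\quad\beta_{\ell'}\cdots\beta_{\ell+1}).
\]
These switches share their third component. Their middle components send the output of $\alpha_\ell\cdots\alpha_1r_0$ to at least $K-1$ different words. This gives more than $B$ offsets, a contradiction. \qed
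\end{proof}

\begin{theorem}\label{thm:ptime}
It is decidable in polynomial time whether a wOPA over $\Fin_\Gamma$ is finite-valued.
\end{theorem}

\begin{proof}
We check condition (iii) for each pair $(p,q)$. A \emph{test} consists of a $(p,q)$-switch, a marked loop $(x,y)$ in it, and a well-typed tree $r$ of type $p$. It \emph{fails} if deleting the loop changes the value of the offset at the output of $r$. We write a test as one tree, by turning the hole into a marked unary node with $r$ below it. We show that polynomially many tests suffice.

The \emph{phase} of a node says whether it lies in $r$ and, if not, which of the three marked nodes belong to its subtree. At most four phases occur along a path, each on an interval. Tests are accepted by a bottom-up automaton of polynomial size. Its state holds the phase and the types at the node. Between $y$ and $x$ it also holds the types at $y$ and whether $y$ is on the path to the hole.

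We attach at most nine words to each node. The first is the output of the part of $r$ in its subtree. The others are the outputs of $\sigma$ and of $\beta$ on the subtree, each with the loop kept and with the loop deleted. If the subtree contains the hole, each of these four outputs is a pair of words, one for each side. At the nodes from $y$ up to $x$, the words for the deleted loop are those attached to $y$.

Fix an embedding $\eta:G_\Gamma\to\mathrm{SL}_2(\mathbb Z)$. The \emph{vector} of a node is the tensor product of the elements $(1,\eta(u))\in\QQ\oplus\QQ^{2\times2}$ over its words $u$. It lies in a space of dimension at most $D=5^9$. These vectors have three properties.
\begin{itemize}
\item Each transition acts multilinearly, because it uses each word of each child at most once.
\item A test fails if and only if one of four fixed linear forms is nonzero at its root. These forms are the entries of the difference of the two offset values under $\eta$. They are linear because inversion is linear on $\mathrm{SL}_2$.
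\item A context leading between two states of the same phase acts injectively, because it only multiplies each word by fixed words on the left and right.
\end{itemize}

For each pair of states $z,z'$ connected by some context, fix one such context, choosing the empty one if $z=z'$. By the usual reachability algorithms, these contexts can be computed as directed acyclic graphs of polynomial size. A \emph{scheme} is a tree of transitions in which every edge carries the fixed context from the result state of the child to the argument state of the parent. Every accepting run of the automaton is a scheme. Conversely, every scheme whose root state is final denotes a test.

Suppose that some test fails, and take a failing scheme with the fewest nodes. Let $x_1,\dots,x_n$ be consecutive nodes on one of its paths, read upwards, whose result states have the same phase. Let $v_j$ be the vector at $x_j$. Let $W_j$ be the span of the vectors of all schemes that have the same result state as $x_j$ and fewer nodes than the subscheme at $x_j$. By minimality and linearity, $v_j\notin W_j$.

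We can bypass $x_{j-1}$ by connecting $x_{j-2}$ to $x_j$ with a fixed context. This saves at least one node. It therefore gives an injective linear map from $W_{j-2}+\QQ v_{j-2}$ into $W_j$. Hence $\dim W_j>\dim W_{j-2}$, and so $n\le2D$.

The scheme is thus an at most binary tree with at most $8D$ nodes on each path. Its size is bounded by an absolute constant, so there are polynomially many such schemes. For each of them, the two offset values are given by straight-line programs of polynomial size. Equality of such compressed words in a free group is decidable in polynomial time \cite{Loh06}. \qed
\end{proof}

\section{Finite-Valued MSO Transductions}\label{sec:mso}

An MSO transduction may erase, permute and merge parts of its output, so contexts no longer act bijectively. We replace the free group by groups inside a closed matrix semigroup. First we need to compute this semigroup.

We use the following theorem of Hrushovski, Ouaknine, Pouly and Worrell \cite[Sect.~6]{HOPW}: \emph{given a constructible set of square matrices, defined over the algebraic numbers, one can compute the Zariski closure of the semigroup it generates.} An extension to words constrained by a counter appears in \cite{ANSW}. We need an extension to trees.

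A matrix $W$ is \emph{stable} if $\rk W^2=\rk W$. The exterior power $\Lambda^rX$ of a matrix of rank $r$ has rank one. Consequently, a product of matrices of rank $r$ has rank $r$ if and only if all products of two adjacent factors do. The next lemma is a variant of a known iteration lemma \cite{Reu80}.

\begin{lemma}\label{lem:stable}
For every $d$ there is an $m$ such that every product of $m$ matrices of size $d$ has a factor $W=XYZ$, where $X,Y,Z$ are nonempty subproducts and $\rk X=\rk Z=\rk W^2$.
\end{lemma}

\begin{proof}
Let $n=3\cdot2^d+1$. By Ramsey's theorem, for large $m$ some factor splits into nonempty subproducts $P_1,\dots,P_n$ such that all $P_i\cdots P_j$ have the same rank $r$. Write $\Lambda^rP_i=v_i\varphi_i$ with a vector $v_i$ and a linear form $\varphi_i$. Then $\varphi_i(v_{i+1})\ne0$. Among $v_1,v_4,\dots,v_n$, some $v_{j+1}$ is a linear combination of earlier ones. Hence $\varphi_j(v_i)\ne0$ for some $i\le j-2$. For $W=P_i\cdots P_j$ we get $\Lambda^r(W^2)\ne0$. Take $X=P_i$ and $Z=P_j$. \qed
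\end{proof}

\begin{lemma}\label{lem:replace}
For every representation $\mu$ there is a finite set $C$ of contexts with the following property. If $X,Y,Z$ are matrices of contexts and $\rk X=\rk Z=\rk(XYZ)^2$, then $XYZ$ lies in the closure of $\{X\mu(c)Z\mid c\in C^*\}$.
\end{lemma}

\begin{proof}
We first recall why every subgroup $G$ of $\GL_r(\QQ)$ has a finitely generated dense subgroup. Choose a finitely generated $H\le G$ whose closure has maximal dimension, and let $H^\circ$ be the identity component of that closure. The closure of any larger finitely generated subgroup has the same identity component. So $G$ normalizes $H^\circ$, and its image in $\overline G/H^\circ$ is locally finite. This quotient is a linear algebraic group over $\QQ$. Finite groups of rational matrices of a given size have bounded order, so the image is finite. Adding finitely many elements to $H$ now gives a dense subgroup.

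For each $r\ge1$, choose finitely many context matrices $E$ of rank $r$ such that the $\Lambda^rE$ span the $r$th exterior powers of all context matrices of rank $r$. For each chosen $E$, put $U=\im E$. Let $G_E\le\GL(U)$ be generated by all invertible maps $(EP)|_U$, where $P$ is a context matrix. Finitely many of these, say $(EP_i)|_U$, generate a dense subgroup. The monoid they generate is dense too, because its closure is a group. Let $C$ contain a context for each $E$ and each $P_i$.

Now let $W=XYZ$ and $r=\rk X$. The case $r=0$ is trivial. Otherwise $W^2=X(YZXY)Z$ has rank $r$, and so has $YZXY$. By linearity of the product in $\Lambda^r(YZXY)$, the matrix $XEZ$ has rank $r$ for some chosen $E$. Then $X$ maps $U$ bijectively onto $\im W$, while $EZ$ has image $U$ and kernel $\ker W$. Hence $W=XgEZ$ for some $g\in\GL(U)$.

The products $EZ$, $ZX$, $XE$, $ZW$ and $WX$ all have rank $r$. So $h=(EZX)|_U$ and $h'=(EZWX)|_U$ are invertible and belong to $G_E$. Since $hgh=h'$, also $g\in G_E$. Thus $W$ lies in the closure of the set of matrices $X\,EP_{i_1}\cdots EP_{i_n}E\,Z$. \qed
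\end{proof}

\begin{proposition}\label{prop:closure}
Given a representation $\mu$, one can compute the closure $\cX$ of the set of all vectors $\mu(t)$.
\end{proposition}

\begin{proof}
Let $T_0$ be the set of constants. Let $T_{h+1}$ consist of the trees $ct$ such that $t$ and all side subtrees of $c$ lie in $T_h$. These sets increase, are closed under subtrees, and exhaust all trees. Let $\cX_h$ be the closure of $\mu(T_h)$.

Fix all but one argument of some $\mu(f)$ to vectors in $\cX_h$. The matrices obtained in this way form a constructible set. If $\mathcal M$ is the closure of the monoid they generate, then $\cX_{h+1}$ is the closure of $\mathcal M\cX_h$. So $\cX_{h+1}$ is computable from $\cX_h$, by \cite{HOPW} and elimination. If $\cX_{h+1}=\cX_h$, then $\cX_h$ is closed under all $\mu(f)$ and equals $\cX$. It remains to show that this eventually happens.

Take $m$ from Lemma~\ref{lem:stable} and $C$ from Lemma~\ref{lem:replace}. Choose $h$ such that $T_h$ contains all side subtrees of the contexts in $C$. Call a node \emph{heavy} if the subtrees of at least two of its children lie outside $T_h$. A tree with at most $j$ heavy nodes on each path lies in $T_{h+j+1}$. This follows by induction on $j$: descend from the root as long as exactly one child lies outside $T_h$.

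We prove $\mu(t)\in\cX_{h+m}$ by induction on the number of heavy nodes of $t$. We may assume that some path has $m$ heavy nodes. Write $t=c_m\cdots c_1t_0$, where each $c_i$ has a heavy node on the path to its hole. By the two lemmas, $\mu(t)$ lies in the closure of the set of vectors $\mu(t')$, where $t'$ arises by replacing one fixed nonempty factor $c_j\cdots c_i$ with an element of $C^*$.

This replacement removes a heavy node, and the inserted nodes are not heavy. No ancestor becomes heavy, because its child on the path already lay outside $T_h$. So every $t'$ has fewer heavy nodes than $t$. The claim follows since $\cX_{h+m}$ is closed. \qed
\end{proof}

Let $\cV$ be a choice series with a minimal representation. Let $\cT$ be the closure of the set of triples $(\mu(\alpha),\mu(\sigma),\mu(\beta))$, where $\alpha,\sigma,\beta$ annotate the same context. For complex matrices $A,B$, put
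\[
\cT_{A,B}=\{H\mid(A,H,B)\in\cT,\ \ker A\subseteq\ker H,\ \im H\subseteq\im B\}.
\]

\begin{proposition}\label{prop:crit}
The series $\cV$ is finite-valued if and only if $\cT_{A,B}$ is finite for all stable $A$ and $B$. This condition is decidable.
\end{proposition}

\begin{proof}
Let $\cV$ be $k$-valued, let $A,B$ be stable, and let $H_1,\dots,H_m\in\cT_{A,B}$ be distinct. Let $\mathcal P$ be the closure of the set of pairs $(\mu(\alpha),\mu(\beta))$ with $\pi(\alpha)=\pi(\beta)$. It is a closed monoid containing $(A,B)$. Let $A^-$ invert $A$ on $\im A$ and vanish on $\ker A$, and define $B^-$ likewise. The positive powers of $(A,B)$ have a group as their closure in $\GL(\im A)\times\GL(\im B)$. Hence $(A^-,B^-)\in\mathcal P$.

Consider the polynomial map that sends $m$ triples $(A_i,H_i,B_i)\in\cT$ and $m$ pairs $(A_i',B_i')\in\mathcal P$ to the $m$ matrices
\[
Y_j=(B_m'B_m)\cdots(B_{j+1}'B_{j+1})\,(B_j'H_j)\,(A_{j-1}'A_{j-1})\cdots(A_1'A_1).
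\]
At the point given by $(A,H_i,B)$ and $(A^-,B^-)$, we have $Y_j=B^-H_j$, and these matrices are distinct. Distinctness is an open condition, so it also holds for some triples and pairs that come from annotations. For those, all $Y_j$ belong to $\Phi(c)$ for a single context $c$. By Lemma~\ref{lem:fibre}, $m\le(k+1)^{d^2}$.

Conversely, suppose that the condition holds but $\cV$ is not finite-valued. The sets $\cT_{A,B}$ are the fibres of a constructible set, so the finite ones have fewer than $K$ elements for some $K$. Take a staircase for this $K$ and for the $m$ that Lemma~\ref{lem:stable} gives in size $2d$. Apply that lemma to the product of the matrices $\mu(\alpha_j)\oplus\mu(\beta_j)$, with $j$ decreasing from left to right. We obtain a factor $A\oplus B=XYZ$. Its rank equalities hold in each summand, because the corresponding inequalities hold there and the ranks add up. So $A$ and $B$ are stable. Moreover, $\ker A$ is the kernel of the first summand of $Z$, and $\im B$ is the image of the second summand of $X$.

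Let the factor consist of the blocks $i',\dots,i$, and let $j$ be a block inside $Y$. For every annotation $\sigma$ of $c_j$, the matrix
\[
\mu(\beta_{i'}\cdots\beta_{j+1}\,\sigma\,\alpha_{j-1}\cdots\alpha_i)
\]
then lies in $\cT_{A,B}$. By the staircase property, at least $K$ of these matrices are distinct. This is a contradiction.

To decide the condition, we compute $\cT$. Take the alphabet of triples of letters with the same image under $\pi$, together with a constant for the hole. Represent it on
\[
(\QQ\oplus V)^{\otimes3}\ \oplus\ (\QQ\oplus\End V)^{\otimes3}.
\]
A tree without a hole is sent to the tensor product of the three elements $(1,\mu(r_i))$ in the first summand. A tree with one hole is sent to the corresponding product in the second summand. All other trees are sent to $0$. The operations are multilinear, so Proposition~\ref{prop:closure} gives the closure of these vectors.

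The constant coordinate of the second summand is $1$ on trees with one hole and $0$ on all others. Setting it to $1$ leaves an isomorphic copy of $\cT$. Finally, the condition is first-order over $\mathbb C$. Indeed, a constructible set is infinite if and only if some coordinate projection $P$ is cofinite, that is, satisfies $P-P=\mathbb C$. So quantifier elimination decides it. \qed
\end{proof}

The next theorem collects our results on MSO transductions.

\begin{theorem}\label{thm:mso}
Let $\varphi$ and $\psi$ be nondeterministic MSO transductions from ranked trees to words or to ranked trees.
\begin{enumerate}
\item It is decidable whether $\varphi$ is finite-valued. If it is, the least $k$ such that $\varphi$ is $k$-valued can be computed.
\item If $\varphi$ is $k$-valued, then it is effectively a union of $k$ MSO transductions without parameters.
\item If $\varphi$ is finite-valued, then $\psi\subseteq\varphi$ and $\psi=\varphi$ are decidable.
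\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:mso}, \ref{prop:incl} and~\ref{prop:crit}. For the second part, note that a regular section chooses the parameters in an MSO-definable way. \qed
\end{proof}

\section{Conclusion}

We have shown that finite-valued wOPA over the semiring of finite languages can be recognized in polynomial time, decomposed into unambiguous automata, and compared. Recognition, decomposition and comparison are also effective for finite-valued MSO transductions of trees.

Our results say little about efficiency. The exponent in Theorem~\ref{thm:ptime} is very large, and we give no complexity bounds for Theorems~\ref{thm:dec} and~\ref{thm:mso}. For wOPA, condition (iii) of Proposition~\ref{prop:switch} suggests looking for an explicit description of the components used in the decomposition.

Our comparison of two automata also requires a common precedence matrix, so that both assign the same tree to each input. The method does not apply when the two syntax trees may differ. In particular, it leaves open the equivalence problem for general weighted context-free grammars over the rationals.

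\end{document}
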